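\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\FO}{\mathcal{FO}}
\newcommand{\LOC}{\mathcal{FO}_{\mathrm{loc}}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\UGF}{\mathcal{UGF}}
\newcommand{\GN}{\mathcal{GNFO}}
\newcommand{\CGN}{\mathcal{CGNFO}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Classifying Guarded Fragments with Craig Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify Craig interpolation for the fragments of first-order logic obtained by prescribing which quantifier blocks may be formed and which guards license negation. Exactly two of these fragments with interpolation are undecidable, namely first-order logic and its local fragment. All the others are clique-guarded. A clique-guarded fragment has interpolation if its quantifier patterns are closed under hypergraph minors, gluing and completion. This condition is also necessary: up to expressive power under a symmetry assumption, and up to distinguishing power on finite structures in general. We deduce that the guarded fragment has a largest such fragment with interpolation, and we describe it by three excluded minors.
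\end{abstract}

\section{Introduction}

The guarded fragment $\GF$ of first-order logic $\FO$ was designed by Andr\'eka, van Benthem and N\'emeti \cite{ABN} to carry the good behaviour of modal logic over to arbitrary relational vocabularies. In most respects it succeeds, but it does not have the Craig interpolation property (CIP) \cite{HM}.

One remedy is to enlarge the logic. The guarded negation fragment $\GN$ has CIP \cite{BBC}. Ten Cate and Comer \cite{CC} showed that, under natural closure assumptions, it is the least extension of $\GF$ with CIP, whereas the least such extension of the two-variable fragment $\FO^2$ is all of $\FO$. Another remedy is to shrink the logic. CIP holds for the two-variable guarded fragment \cite{HM}, and Jaakkola \cite{J} extended this to the uniform one-dimensional guarded fragment $\UGF_1$. The unary negation fragment, which is incomparable with $\GF$, has CIP as well \cite{CS}.

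These results treat one logic at a time. The question behind them, raised in the introduction of \cite{J}, is which changes to the syntax of $\GF$ produce a decidable logic with CIP. In particular, it was not known how much of $\GF$ can be kept, or whether there is a largest part that can. One would like a classification, as Maksimova \cite{M} gave for superintuitionistic logics.

We give one for the fragments specified by two parameters: a class $\K$ of rooted hypergraphs, which lists the permitted quantifier blocks, and a class $\N$ of hypergraphs, which lists the guards under which one may negate. Both classes are essentially arbitrary. The weakest of these fragments is $\UGF_1$, and the family includes $\GF$, $\GN$, the clique-guarded negation fragment $\CGN$, the finite-variable logics and $\FO$. Our results are as follows.

\begin{enumerate}
\item \emph{With two exceptions, interpolation implies decidability.} A fragment with CIP is equivalent to $\FO$, or equivalent to the local fragment $\LOC$, or contained in $\CGN$ (Theorem~\ref{thm:class}).
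\item A clique-guarded fragment has CIP if $\K$ is \emph{closed} under minors, gluing and completion (Theorem~\ref{thm:cip}). This covers $\UGF_1$ and $\GN$, and continuum many other logics.
\item Conversely, a clique-guarded fragment with CIP distinguishes the same finite structures as its closure (Theorem~\ref{thm:fin}). It is equivalent to its closure if it is \emph{reversible} (Theorem~\ref{thm:least}), a symmetry condition satisfied by $\UGF_1$, $\GF$, $\GN$ and $\CGN$.
\item \emph{Among the fragments contained in $\GF$ there is a largest one with CIP} (Theorem~\ref{thm:largest}). It is properly larger than $\UGF_1$. This is the counterpart, below $\GF$, of the theorem of ten Cate and Comer.
\end{enumerate}

Two of our tools come from earlier work. The proof of (2) amalgamates models, as in \cite{BBC,CS,HM,J}. The difficulty here is that the amalgam must respect an arbitrary class of patterns and an arbitrary notion of guard. The converse directions eliminate variables one at a time by naming them with unary predicates, an idea of ten Cate and Comer \cite{CC} (see also \cite{tC}). Their logics are closed under substitution in ways that ours are not, and we replace that assumption by a calculus of forced extensions. Logics with counting, and ordered logics such as those of \cite{BJ}, lie outside our family.

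Section~\ref{sec:prelim} defines the fragments. Section~\ref{sec:unravel} constructs unravellings, and Section~\ref{sec:cip} uses them to prove that closed fragments have CIP. The converse is in Section~\ref{sec:converse}. Section~\ref{sec:unguarded} completes the classification, and Section~\ref{sec:largest} determines the largest fragment of $\GF$. We end with two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vocabularies are finite and relational, without symbols of arity $0$. Structures $\A,\B$ have non-empty domains $A,B$. For a finite set $X$ of variables, an \emph{$X$-atom} is a relational atomic formula whose set of variables is exactly $X$, and $\exists X$ and $\forall X$ quantify all the variables in $X$. A subset of $A$ is \emph{$\sigma$-live} if it has at most one element or is the set of entries of a tuple in $R^\A$ for some $R\in\sigma$. Auxiliary relation symbols are always chosen fresh.

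\subsection{Hypergraphs and patterns}

A \emph{hypergraph} $H$ consists of a set $V(H)$ of vertices and a set of finite subsets of $V(H)$, its edges. We write $e\in H$ if $e$ is an edge. The empty set and all singletons are always edges, and we call them \emph{trivial}. We use vertices as variables when convenient.

We write $P\subseteq Q$ if the vertices and edges of $P$ are vertices and edges of $Q$, and $H+f$ for $H$ with the additional edge $f$. By $[X]$ we denote the hypergraph on $X$ whose edges are $X$ and the trivial ones. A \emph{clique} is a set of vertices any two of which lie in a common edge. A \emph{morphism} $h:H\to H'$ is a map on vertices with $h(e)\in H'$ for all $e\in H$. If $V(H)\cap V(H')$ is an edge $e$ of both hypergraphs, then $H\cup H'$ is their \emph{gluing along $e$}.

\begin{definition}
A \emph{pattern} is a pair $(H,X)$ consisting of a finite hypergraph and one of its edges, the \emph{root}. A \emph{minor} of a pattern is obtained by a sequence of the following steps: deleting a non-trivial edge other than the root; deleting a vertex which is neither in the root nor in a non-trivial edge; and \emph{contracting}, that is, identifying two vertices which lie in a common edge.
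\end{definition}

For each non-empty edge $e$ of a finite hypergraph $H$ we fix an enumeration $\overline e$ and an $|e|$-ary symbol $R_e$, and we put
\[\delta_H:=\bigwedge_{\emptyset\ne e\in H}R_e(\overline e).\]
We read $R_\emptyset$ as $\top$. The \emph{canonical structure} of $H$ has domain $V(H)$ and relations $R_e=\{\overline e\}$. A \emph{padding} of $H$ is obtained by enlarging each non-trivial edge with zero or more new vertices of its own.

\subsection{Syntax of the fragments}

\begin{definition}
A \emph{specification} is a pair $(\K,\N)$, where $\N$ is a class of finite hypergraphs with at least two vertices, and $\K$ is an isomorphism-closed class of patterns which contains the following \emph{basic} patterns:
\begin{itemize}
\item $([V],X)$, where $X=V$, or $X\subseteq V$ and $|X|\le1$;
\item $(N^+,\emptyset)$, where $N^+$ is a padding of a member of $\N$.
\end{itemize}
\end{definition}

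The second item says that a guard can be used on its own, and that its atoms may contain further variables. A specification determines which sets of variables can carry arbitrary formulas.

\begin{definition}
The \emph{completion} $\cl H$ of a hypergraph $H$ is the least hypergraph on $V(H)$ which contains $H$ and satisfies the following conditions. Its edges are the \emph{slots} of $H$.
\begin{enumerate}
\item[(S1)] If $N\in\N$ and $h:V(N)\to V(H)$ maps every edge of $N$ into a slot, then $h(V(N))$ is a slot.
\item[(S2)] If $(P,X)\in\K$, $Y\subseteq X$ is an edge of $P$, and $h$ maps $X$ onto a slot, then $h(Y)$ is a slot.
\end{enumerate}
We call $H$ \emph{complete} if $\cl H=H$.
\end{definition}

\begin{definition}
The \emph{fragment} $\Lg(\K,\N)$ consists of \emph{$X$-formulas}, for all finite sets $X$ of variables. They are generated as follows.
\begin{enumerate}
\item[(F1)] $\top$, the $X$-atoms and the equalities between members of $X$ are $X$-formulas.
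\item[(F2)] Boolean combinations of $X$-formulas are $X$-formulas.
\item[(F3)] If $x,y\in X$ are distinct and $\psi$ is an $(X\setminus\{y\})$-formula, then $x=y\land\psi$ is an $X$-formula.
\item[(F4)] Let $(H,X)\in\K$, and let $\varphi_f$ be an $f$-formula for each slot $f$ of $H$. Suppose that for every non-trivial edge $e\ne X$ of $H$, the formula $\varphi_e$ has an $e$-atom $\alpha_e$, its \emph{guard}, as a conjunct. Then the \emph{block formula}
\[\exists(V(H)\setminus X)\bigwedge_{f\in\cl H}\varphi_f\]
is an $X$-formula. The conjunction is its \emph{matrix}.
\end{enumerate}
The $\emptyset$-formulas are the sentences of the fragment.
\end{definition}

We will use two consequences of the basic patterns without comment. If $f$ is a slot of $[X]$, for instance a trivial edge, then every $f$-formula can be used as an $X$-formula. If $\alpha$ is an $X$-atom and $\varphi$ is an $X$-formula, then $\forall X(\alpha\to\varphi)$ can be used as a sentence.

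\begin{example}
On sentences, the following specifications have the expressive power of familiar logics.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
logic & $\K$, besides the basic patterns & $\N$\\ \hline
$\UGF_1$ & none & none\\
uniform $\GF$ & all $([V]\cup[X],X)$ with $X\subseteq V$ & none\\
one-dimensional $\GF$ & none & all $[V]$\\
$\GF$ & all $([V]\cup[X],X)$ with $X\subseteq V$ & all $[V]$\\
$\GN$ & all & all $[V]$\\
$\CGN$ & all & complete graphs\\
$\FO^k$ (arities at most $k$) & those with at most $k$ vertices & $k$ isolated vertices\\
$\FO$ & all & all
\end{tabular}
\end{center}
We define the \emph{local fragment} $\LOC$ by taking all patterns as $\K$ and all connected hypergraphs as $\N$.
\end{example}

We write $\Lg\le\Lg'$ if, for every $X$, each $X$-formula of $\Lg$ is equivalent to an $X$-formula of $\Lg'$ over the same vocabulary. We write $\Lg\equiv\Lg'$ if this holds in both directions. A fragment is \emph{clique-guarded} if $V(N)$ is a clique of $N$ for every $N\in\N$.

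\begin{lemma}\label{lem:cl}
\begin{enumerate}
\item A morphism $H\to H'$ is also a morphism $\cl H\to\cl H'$. Every slot of $H$ is a slot of a finite $H_0\subseteq H$.
\item In a clique-guarded fragment, every slot of $H$ is a clique of $H$.
\item In a clique-guarded fragment, a gluing of two complete hypergraphs is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items follow by induction on applications of (S1) and (S2). For the third, let $H$ and $H'$ be glued along $e$. Condition (S2) is clear. Let $N$ and $h$ be as in (S1). Then $h(V(N))$ is a clique of $H\cup H'$, so it lies on one side, say in $V(H)$. If $h$ maps an edge of $N$ into an edge of $H'$, then it maps it into $e$, which is an edge of $H$. Hence $h(V(N))\in H$. \qed
\end{proof}

Every sentence of a clique-guarded fragment translates effectively into $\CGN$. Indeed, if the root of a block is assigned to a clique of the Gaifman graph and the guards hold, then every slot is assigned to such a clique, so clique guards can be added to all negations. Since satisfiability is decidable for $\CGN$ \cite{BCS}, it is decidable for every clique-guarded fragment.

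\subsection{Interpolation and closure}

\begin{definition}
A fragment has CIP if, whenever $\varphi\models\psi$ for $X$-formulas $\varphi$ over $\sigma$ and $\psi$ over $\tau$, there is an $X$-formula $\chi$ over $\sigma\cap\tau$ with $\varphi\models\chi\models\psi$.
\end{definition}

The case $X=\emptyset$ is the property studied in \cite{J}. As in \cite{CC}, we also require interpolants for formulas with free variables.

\begin{definition}
For $\Lg=\Lg(\K,\N)$, let $\K^*$ be the least class containing $\K$ with the following properties.
\begin{enumerate}
\item[(C1)] Minors of members of $\K^*$ are in $\K^*$.
\item[(C2)] If $(H,X),(H',e)\in\K^*$ and $H,H'$ are glued along $e$, then $(H\cup H',X)\in\K^*$.
\item[(C3)] If $(H,X)\in\K^*$, then $(\cl^*H,X)\in\K^*$, where $\cl^*$ is the completion for $(\K^*,\N)$.
\end{enumerate}
The \emph{closure} of $\Lg$ is $\Lg^*:=\Lg(\K^*,\N)$. We call $\Lg$ \emph{closed} if it is clique-guarded and $\K^*=\K$. We call it \emph{reversible} if $(H,X)\in\K^*$ implies $(H,\{v\})\in\K^*$ for every $v\in V(H)$.
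\end{definition}

The least class exists because (C1)--(C3) are jointly preserved under intersections. Clearly $\Lg\le\Lg^*$. Gluing onto $([X],\emptyset)$ shows that $(H,X)\in\K^*$ implies $(H,\emptyset)\in\K^*$.

\begin{example}
If $\N\ne\emptyset$ contains all $[V]$, then every subset of $V$ is a slot of $[V]$. By (C3) and (C1), $\K^*$ then contains every pattern with a trivial root, so the fragment is reversible. The closure of $\GF$ is $\GN$, and both $\GN$ and $\CGN$ are closed and reversible.
\end{example}

\begin{example}\label{ex:pieces}
Let $\mathcal G$ be a class of finite hypergraphs. A \emph{piece} is a hypergraph $[V]$ or a minor of a member of $\mathcal G$ (with empty root). Let $\K_{\mathcal G}$ consist of the patterns $(H,X)$ in which $H$ arises from $[X]$ by repeatedly gluing on pieces along trivial edges. Edge deletions and contractions take place within a single piece, no root has a non-trivial proper subset as an edge, and the gluing can be started from any vertex. Hence $\Lg(\K_{\mathcal G},\emptyset)$ is closed and reversible. For $\mathcal G=\emptyset$, its block formulas unfold into nested basic ones, and we recover $\UGF_1$. Taking for $\mathcal G$ the planar graphs adds planar conjunctive queries to $\UGF_1$.
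\end{example}

\section{Unravellings}\label{sec:unravel}

Let $\A$ be a structure, $U$ a hypergraph, and $g:V(U)\to A$ a map which is injective on every edge. We let $g^*\A$ be the structure on $V(U)$ in which $R(\overline u)$ holds iff the entries of $\overline u$ form an edge of $U$ and $g(\overline u)\in R^\A$.

Let $\theta$ be a block formula with pattern $(H,X)$ and matrix $M$. We say that $U$ \emph{has witnesses} for $\theta$ if, whenever $t$ maps $X$ onto an edge of $U$ and $\A\models\theta[gt]$, the map $t$ extends to a morphism $t':H\to U$ with $\A\models M[gt']$.

\begin{lemma}\label{lem:truth}
Let $\varphi$ be an $X$-formula. Suppose that for each block formula used in building $\varphi$, with hypergraph $H$, say, $U$ has witnesses for it and every morphism $H\to U$ is a morphism $\cl H\to U$. Then for every $t$ which maps $X$ onto an edge of $U$,
\[g^*\A\models\varphi[t]\iff\A\models\varphi[gt].\]
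\end{lemma}
\begin{proof}
We use induction. Atoms are covered by the definition of $g^*\A$, equalities by injectivity on $t(X)$, and (F2) is immediate. For (F3), both sides are false unless $t(x)=t(y)$, in which case $t(X\setminus\{y\})$ is the edge $t(X)$.

Consider a block formula. If $t'$ extends $t$ and satisfies the matrix in $g^*\A$, then the guards and the assumption on $t(X)$ make $t'$ a morphism $H\to U$. If instead the formula holds in $\A$ under $gt$, then a witness is such a morphism $t'$, with $gt'$ satisfying the matrix in $\A$. In both cases $t'$ maps all slots onto edges, so the induction hypothesis applies to every conjunct. \qed
\end{proof}

By Lemma~\ref{lem:cl}(1), the assumption on morphisms holds whenever $U$ is complete.

\begin{lemma}\label{lem:unravel}
Let $\Lg(\K,\N)$ be closed and let $\A$ be a $\sigma$-structure. Let $(U_0,r)\in\K$ with $U_0$ complete, and let $g:V(U_0)\to A$ be injective on edges. Then there are a countable complete $U\supseteq U_0$ and an extension of $g$ to $V(U)$, injective on edges, such that:
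\begin{enumerate}
\item $U$ has witnesses for all block formulas over $\sigma$;
\item $(H,r)\in\K$ for every finite $H\subseteq U$ which has $r$ as an edge;
\item every edge of $U$ which is contained in $V(U_0)$ is an edge of $U_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build complete hypergraphs $U_0\subseteq U_1\subseteq\cdots$ with $(U_n,r)\in\K$. Suppose that $t$ maps $X$ onto an edge $e$ of $U_n$, and that $gt$ extends to an assignment $s$ which satisfies the matrix of a block formula with pattern $(H,X)$.

As long as some edge of $H$ contains two vertices with the same value under $s$, contract them. This gives a pattern $(H',X')\in\K$ and a quotient morphism $q:H\to H'$ with $s=s'q$, where $s'$ is injective on the edges of $H'$. Two vertices of $X$ are identified iff $s$ agrees on them, which holds iff $t$ agrees on them. After renaming we may therefore assume that $X'=e$, that $q$ extends $t$, and that the other vertices of $H'$ are new.

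Put $U_{n+1}:=U_n\cup\cl H'$ and extend $g$ by $s'$. Then $(U_{n+1},r)\in\K$ by (C3) and (C2). By Lemma~\ref{lem:cl}, $U_{n+1}$ is complete and $g$ is injective on its edges. The morphism $q$ is the required witness. No edge is added on old vertices: such an edge would be a subset of the root of $(\cl H',e)\in\K$, and hence already an edge of $U_n$ by (S2).

Up to renaming variables, only countably many requirements arise, so we can treat each at some stage. Let $U$ be the union of the chain. Item 2 follows from (C1). \qed
\end{proof}

As a first application, the expressive power of a closed fragment determines its syntax.

\begin{proposition}\label{prop:distinct}
Let $\Lg=\Lg(\K,\N)$ and $\Lg'=\Lg(\K',\N')$ be closed, with completions $\cl$ and $\cl'$. Then $\Lg\le\Lg'$ iff $\K\subseteq\K'$ and $\cl H\subseteq\cl'H$ for all $(H,X)\in\K$.
\end{proposition}
\begin{proof}
The condition is clearly sufficient. Suppose that $\Lg\le\Lg'$ and $(H,X)\in\K$. We may assume $V(H)\neq\emptyset$. Let $\A$ be the canonical structure of $\cl H$.

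Apply Lemma~\ref{lem:unravel} for $\Lg'$ to $(\cl'[X],X)$ and the identity map. The formula $\exists(V(H)\setminus X)\,\delta_H$ is expressible in $\Lg'$, so it holds at $X$ in $g^*\A$ by Lemma~\ref{lem:truth}. The unary symbols $R_{\{v\}}$ force any satisfying assignment to be injective. Thus $U$ contains a copy of $H$ over $X$, and $(H,X)\in\K'$.

Now apply the lemma to $(\cl'H,\emptyset)$ and the identity map. For $f\in\cl H$, the $\Lg$-sentence $\forall V(H)(\delta_H\to R_f(\overline f))$ holds in $\A$, and hence in $g^*\A$. So $f$ is an edge of $U$, and $f\in\cl'H$ by item 3. \qed
\end{proof}

\section{Closed fragments have CIP}\label{sec:cip}

Fix a closed fragment $\Lg(\K,\N)$. For $i=1,2$, let $\A_i$ be an $\omega$-saturated $\sigma_i$-structure, and let $\rho=\sigma_1\cap\sigma_2$. A finite set $e$ with maps $g_i:e\to A_i$ is \emph{balanced} if, for every $e$-formula $\chi$ over $\rho$, we have $\A_1\models\chi[g_1]$ iff $\A_2\models\chi[g_2]$. On a balanced set, $g_1$ is injective iff $g_2$ is.

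The plan is to unravel one structure and to map the part of the unravelling that is visible to $\rho$ into the other structure. We then repeat this from every visible edge, with the roles exchanged. The next lemma is a single round.

\begin{lemma}\label{lem:round}
Let $r$ be balanced by injective maps $g_1,g_2$, and let $\{i,j\}=\{1,2\}$. There are countable complete hypergraphs $C^0\subseteq C$ on the same vertices, with $r\in C^0$, and extensions of $g_1,g_2$ to $V(C)$ such that:
\begin{enumerate}
\item $g_i$ is injective on the edges of $C$, and with respect to $g_i$, $C$ has witnesses for all block formulas over $\sigma_i$;
\item if $e\in C$ and $g_i(e)$ is $\rho$-live, then $e\in C^0$;
\item every edge of $C^0$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $C$ and $g_i$ from Lemma~\ref{lem:unravel} applied to $(\cl[r],r)$. Let $D\subseteq C$ have the same vertices, and as edges $r$ and those $e\in C$ for which $g_i(e)$ is $\rho$-live. Put $C^0:=\cl D$. Since $C$ is complete, $C^0\subseteq C$.

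Let $\Sigma$ be the set of all $f$-formulas over $\rho$, for $f\in C^0$, which are true in $\A_i$ under $g_i$. It suffices to satisfy $\Sigma$ in $\A_j$ by an extension of $g_j$. Only finitely many values are prescribed, $V(C)$ is countable and $\A_j$ is $\omega$-saturated. So it is enough to satisfy each finite $\Sigma_0\subseteq\Sigma$.

Choose a finite $H\subseteq D$ with $r\in H$ such that all the sets $f$ involved in $\Sigma_0$ are slots of $H$. Then $(H,r)\in\K$. For every non-trivial edge $e\ne r$ of $H$, the set $\Sigma$ contains an $e$-atom, since $g_i(e)$ is $\rho$-live. Together with these atoms, $\Sigma_0$ forms the matrix of a block formula over $\rho$ with pattern $(H,r)$. This $r$-formula is true under $g_i$. Since $r$ is balanced, it is also true under $g_j$. \qed
\end{proof}

\begin{theorem}\label{thm:cip}
Every closed fragment has CIP.
\end{theorem}
\begin{proof}
Let $\varphi$ over $\sigma_1$ and $\psi$ over $\sigma_2$ be $X$-formulas without an interpolant. We show that $\varphi\land\neg\psi$ is satisfiable. The $X$-formulas over $\rho$ are closed under Boolean connectives. The usual compactness argument therefore gives $\A_1\models\varphi[s_1]$ and $\A_2\models\neg\psi[s_2]$ such that $s_1$ and $s_2$ satisfy the same $X$-formulas over $\rho$. We may take both structures to be $\omega$-saturated.

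The maps $s_1$ and $s_2$ identify the same variables. Let $t:X\to r$ be a retraction onto a set of representatives, and let $g_i$ be the restriction of $s_i$ to $r$. Then $s_i=g_it$, and $r$ is balanced by (F3).

We call a result of Lemma~\ref{lem:round} a \emph{component} of \emph{side} $i$ with root $r$. Start with a component of side $1$ and root $r$. Whenever a component $C$ has been created, create for each edge $e$ of $C^0$ a child component of the opposite side with root $e$, whose other vertices are new. This is possible because $e$ is balanced and both maps are injective on it. Let $W$ be the set of all vertices created. It carries maps $g_i:W\to A_i$, and it is non-empty because $\exists x\top$ has witnesses.

Let $U_i$ be the union of the hypergraphs $C$, for the components of side $i$, and of the hypergraphs $C^0$, for the components of the other side. Enumerate the components so that parents precede their children. Each term of the union is complete, and it is glued to the preceding terms along its root. Hence $U_i$ is complete by Lemma~\ref{lem:cl}. Every edge of $U_i$ belongs to a component of side $i$, since an edge of $C^0$ is the root of a child of $C$. Thus $g_i$ is injective on the edges of $U_i$, and $U_i$ has witnesses for all block formulas over $\sigma_i$. Lemma~\ref{lem:truth} gives
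\[g_1^*\A_1\models\varphi[t]\qquad\text{and}\qquad g_2^*\A_2\models\neg\psi[t].\]

Both structures have domain $W$, and it remains to see that they agree on $\rho$. Suppose that $R\in\rho$ and that $R(\overline u)$ holds in $g_i^*\A_i$. The set $e$ of entries of $\overline u$ is an edge of a component $C$ of side $i$, and $g_i(e)$ is $\rho$-live. So $e\in C^0$. Therefore $e$ is balanced and is an edge of both $U_1$ and $U_2$, and $R(\overline u)$ holds in the other structure too. The common expansion satisfies $\varphi\land\neg\psi$ under $t$. \qed
\end{proof}

\begin{corollary}
There are continuum many pairwise inequivalent decidable reversible fragments with CIP.
\end{corollary}
\begin{proof}
For $n\ge3$, let $B_n$ have $n$ vertices and all sets of $n-1$ vertices as its non-trivial edges. After one contraction in $B_n$, some vertex lies in every non-trivial edge, and this persists under further steps. No $B_m$ has such a vertex. Deletions alone do not change the size of edges. So $B_m$ is not a minor of $B_n$ for $m\ne n$.

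Let $\mathcal G$ be a set of hypergraphs $B_n$. Since $B_m$ is connected and has no cut vertex, it can only arise as a single piece in Example~\ref{ex:pieces}. Hence $(B_m,\emptyset)\in\K_{\mathcal G}$ iff $B_m\in\mathcal G$. Apply Proposition~\ref{prop:distinct} and Theorem~\ref{thm:cip}. \qed
\end{proof}

\section{Interpolation forces closure}\label{sec:converse}

\subsection{Forced extensions}

Fix an arbitrary fragment $\Lg=\Lg(\K,\N)$. It need not be able to express the patterns of $\K^*$. We show that it can nevertheless force them to be present, with the help of auxiliary symbols.

\begin{definition}
For finite hypergraphs $P\subseteq Q$ we write $P\Rightarrow Q$ if there is a sentence $\Phi$ of $\Lg$ such that:
\begin{enumerate}
\item[(i)] $\Phi\models\forall V(P)\,\big(\delta_P\to\exists(V(Q)\setminus V(P))\,\delta_Q\big)$;
\item[(ii)] for every non-empty set $A$ and every $s:V(Q)\to A$, the structure on $A$ with $R_e=\{s(\overline e)\}$, for all non-empty $e\in Q$, has an expansion which satisfies $\Phi$.
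\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rules}
Suppose that $P\Rightarrow Q$.
\begin{enumerate}
\item If $Q\Rightarrow Q'$, then $P\Rightarrow Q'$.
\item If $P\subseteq Q'\subseteq Q$, then $P\Rightarrow Q'$.
\item If $P\subseteq P'$ and $V(P')\cap V(Q)=V(P)$, then $P'\Rightarrow P'\cup Q$.
\item If $q$ identifies two vertices $x,y$ which both lie in $V(P)$, or both lie in an edge of $Q$, then $q(P)\Rightarrow q(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, take the conjunction of the two sentences. For items 2 and 3, keep $\Phi$. In item 2 the unused symbols $R_e$ become auxiliary, and $s$ is extended arbitrarily.

For item 4, write $R'_d$ for the symbols of $q(Q)$, and regard the $R_e$ as auxiliary. For each non-empty $e\in Q$ add to $\Phi$ the sentence
\[\forall q(e)\,\big(R_e(q(\overline e))\leftrightarrow R'_{q(e)}(\overline{q(e)})\big).\]
It is expressible in $\Lg$ because both sides are $q(e)$-atoms. If $x,y$ lie in an edge $e_0$, add also $\forall e_0(R_{e_0}(\overline{e_0})\to x=y)$. If $t'$ satisfies $\delta_{q(P)}$, then $t'q$ satisfies $\delta_P$, and so it extends to an assignment $t$ satisfying $\delta_Q$. In either case $t(x)=t(y)$. Hence $t$ factors through $q$, and the factor extends $t'$ and satisfies $\delta_{q(Q)}$. This proves (i). For (ii), given $s$, use the expansion provided for $sq$. \qed
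\end{proof}

\begin{lemma}\label{lem:force}
If $(H,X)\in\K^*$, then $[X]\Rightarrow H$. Moreover, $H\Rightarrow\cl^*H$ for every finite $H$.
\end{lemma}
\begin{proof}
Let $\K'$ be the class of patterns $(H,X)$ with $[X]\Rightarrow H$, and let $\cl'$ be the completion for $(\K',\N)$. We have $\K\subseteq\K'$, because for $(H,X)\in\K$ the sentence in (i) can itself serve as $\Phi$.

We claim that $H\Rightarrow\cl'H$. By Lemma~\ref{lem:rules}(1) it suffices to prove $H\Rightarrow H+f$ when $f$ is obtained from edges of $H$ by one application of (S1) or (S2). In both cases we find $P\Rightarrow P+Y$ and a morphism $h:P\to H$ with $h(Y)=f$.

For (S2), take $P=[X]$ and use Lemma~\ref{lem:rules}(2). For (S1), the given map sends each non-trivial edge $d$ of $N$ into an edge $e_d$ of $H$. Pad $d$ with new vertices, and map these onto the rest of $e_d$. Let $P$ be this padding and $Y=V(N)$. The pattern $(P,\emptyset)$ is basic and $Y$ is a slot of $P$, so we can take $\Phi=\neg\exists V(P)(\delta_P\land\neg R_Y(\overline Y))$.

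Repeated use of Lemma~\ref{lem:rules}(4) now gives $h(P)\Rightarrow h(P)+f$, and item 3 gives $H\Rightarrow H+f$. This proves the claim.

The class $\K'$ satisfies (C1) by items 2 and 4, (C2) by items 1 and 3, and (C3) by item 1 and the claim. Thus $\K^*\subseteq\K'$ and $\cl^*H\subseteq\cl'H$. Both assertions follow. \qed
\end{proof}

\subsection{The least extension with CIP}

Our first converse needs no assumption on $\Lg$, and it uses interpolation only for sentences.

\begin{theorem}\label{thm:fin}
Let $\Lg\le\Lg'$, where $\Lg'$ has CIP. Any two finite structures which are distinguished by a sentence of $\Lg^*$ are distinguished by a sentence of $\Lg'$.
\end{theorem}
\begin{proof}
Let $\theta$ be a sentence of $\Lg^*$ over $\sigma$, true in a finite structure $\A$ and false in a finite structure $\B$. We construct a sentence $\Theta$ of $\Lg$ which entails $\theta$ and holds in an expansion of $\A$. The same construction gives $\Theta'$ for $\neg\theta$ and $\B$, with different auxiliary symbols. An interpolant for $\Theta\models\neg\Theta'$ then distinguishes $\A$ from $\B$.

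Let $n\geq 1$ bound the arities in $\sigma$ and the numbers of vertices of the patterns used in $\theta$. Take an $n$-ary symbol $E$, and unary symbols $P_a$ for $a\in A$. For a non-empty set $e$ of at most $n$ variables, let $E[e]$ be some $e$-atom with symbol $E$. The sentence $\Theta$ states the following, each of which is expressible in $\Lg$.
\begin{itemize}
\item Any two $E$-atoms with the same variables are equivalent, and $E$ contains all constant tuples. Thus $E$ describes a hypergraph $U$.
\item The $P_a$ partition the domain, and the resulting map $g$ into $A$ is injective on edges.
\item Each $R\in\sigma$ satisfies $\forall\overline x\,\big(R(\overline x)\leftrightarrow E[\overline x]\land\bigvee_{\overline a\in R^\A}\bigwedge_iP_{a_i}(x_i)\big)$. Thus the $\sigma$-reduct is $g^*\A$.
\item For each pattern $(H,X)$ used in $\theta$ and each $s:V(H)\to A$, separate copies of the sentences for $[X]\Rightarrow H$ and $H\Rightarrow\cl^*H$ hold. The symbols $R_e$ of these copies satisfy $\forall e\,\big(R_e(\overline e)\leftrightarrow E[e]\land\bigwedge_{v\in e}P_{s(v)}(v)\big)$.
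\end{itemize}
By (i), the last item supplies both assumptions of Lemma~\ref{lem:truth} for $\theta$. Hence $\Theta\models\theta$. In $\A$, put $E=A^n$ and $P_a=\{a\}$. Then $R_e=\{s(\overline e)\}$ in the copies for $s$, so (ii) gives an expansion satisfying $\Theta$. \qed
\end{proof}

For reversible fragments we can recover every formula of the closure.

\begin{theorem}\label{thm:least}
Let $\Lg$ be reversible, and let $\Lg\le\Lg'$, where $\Lg'$ has CIP. Then $\Lg^*\le\Lg'$. Consequently, if $\Lg$ is also clique-guarded, then $\Lg^*$ is the least fragment with CIP which extends $\Lg$, and $\Lg$ has CIP iff $\Lg\equiv\Lg^*$.
\end{theorem}
\begin{proof}
We use induction on the formulas of $\Lg^*$. Only block formulas need an argument. Let $\theta=\exists(V\setminus X)\,M$ be one over $\sigma$, with pattern $(H,X)$ and $M=\bigwedge_{f\in C}\varphi_f$, where $C=\cl^*H$. By the induction hypothesis we may treat each $\varphi_f$ as an $f$-formula of $\Lg'$. Write $V=\{v_1,\dots,v_n\}$ and $X=\{v_1,\dots,v_m\}$.

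We begin with an observation.
\begin{quote}
$(*)$ Let $M'=\bigwedge_{f\in C}\psi_f$ be a conjunction of $f$-formulas of $\Lg'$, and let $Y$ be $X$ or a trivial edge. If $\exists(V\setminus Y)M'$ entails a $Y$-formula of $\Lg'$, then this entailment has an interpolant which is a $Y$-formula of $\Lg'$.
\end{quote}
Indeed, $(C,Y)\in\K^*$ by reversibility. Let $\Phi$ be a sentence for $[Y]\Rightarrow C$, and consider the $Y$-formula
\[\lambda:=\delta_{[Y]}\land\Phi\land\bigwedge_{f\in C}\forall f\,(R_f(\overline f)\to\psi_f)\]
of $\Lg'$. By (i) it entails $\exists(V\setminus Y)M'$. By (ii), every model of the latter formula expands to a model of $\lambda$. So CIP, applied with $\lambda$ as the premise, proves $(*)$.

Take unary symbols $P_1,\dots,P_n$ and an $m$-ary symbol $G$, where $G(\overline X)$ is read as $\top$ if $m=0$. Put
\[M_j:=M\land G(\overline X)\land\bigwedge_{i\le j}P_i(v_i).\]
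For $j=n,n-1,\dots,m$ we construct a sentence $\chi_j$ of $\Lg'$ over $\sigma\cup\{G,P_1,\dots,P_j\}$ such that:
\begin{enumerate}
\item[(a)] $\exists V\,M_j\models\chi_j$;
\item[(b)] if $\chi_j$ holds in a structure in which $P_i=\{a_i\}$ for all $i\le j$, then the assignment $v_i\mapsto a_i$ extends to one which satisfies $M$.
\end{enumerate}

For $j=n$, let $\Phi$ be a sentence for $H\Rightarrow C$. For non-empty $e\in H$, let $\alpha_e$ be $G(\overline X)$ if $e=X$, the guard of $e$ if $e\neq X$ is non-trivial, and $\top$ otherwise. Consider the sentence
\[\nu:=\Phi\land\bigwedge_{\emptyset\ne e\in H}\forall e\,\Big(\alpha_e\land\bigwedge_{v_i\in e}P_i(v_i)\to R_e(\overline e)\Big)\land\bigvee_{f\in C}\forall f\,(R_f(\overline f)\to\neg\varphi_f).\]
In a model of $\nu$, an assignment satisfying $M_n$ would satisfy $\delta_H$, hence $\delta_C$, and so it would falsify some $\varphi_f$. Thus $\exists V\,M_n\models\neg\nu$. Let $\chi_n$ be an interpolant from $(*)$; it satisfies (a). Suppose that $P_i=\{a_i\}$ for all $i$, and that $s:v_i\mapsto a_i$ falsifies $M$. By (ii), the choice $R_f=\{s(\overline f)\}$ can be expanded so that $\nu$ holds. Then $\chi_n$ is false, which proves (b).

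Given $\chi_{j+1}$, put $v=v_{j+1}$. Property (a) gives
\[\exists(V\setminus\{v\})\,M_j\models P_{j+1}(v)\to\chi_{j+1}.\]
Let $\vartheta(v)$ be an interpolant from $(*)$, and put $\chi_j:=\exists v\,\vartheta(v)$. Property (a) is clear. The symbol $P_{j+1}$ does not occur in $\vartheta$. So if $\vartheta(a)$ holds, then $\chi_{j+1}$ holds with $P_{j+1}=\{a\}$. This proves (b).

Finally, (a) gives
\[\theta\models\Big(G(\overline X)\land\bigwedge_{i\le m}P_i(v_i)\Big)\to\chi_m.\]
By $(*)$ there is an interpolant $\vartheta$, an $X$-formula of $\Lg'$ over $\sigma$. If $\vartheta$ holds at $\overline a$, interpret $G$ as $\{\overline a\}$ and $P_i$ as $\{a_i\}$ for $i\le m$. Then $\chi_m$ holds, and (b) shows that $\theta$ holds at $\overline a$. So $\vartheta$ is equivalent to $\theta$. The last assertion of the theorem now follows from Theorem~\ref{thm:cip}. \qed
\end{proof}

\section{Fragments which are not clique-guarded}\label{sec:unguarded}

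\subsection{The local fragment}

A \emph{local formula} with non-empty scope $X$ is built from atomic formulas with variables in $X$ by Boolean connectives and quantifications $\exists Z(\alpha\land\psi)$. Here $Z$ is a set of new variables, $\psi$ is local with scope $X\cup Z$, and $\alpha$ is a relational atom with variables in $X\cup Z$ which contains all of $Z$ and a member of $X$. The truth of a local formula depends only on those components of the Gaifman graph which meet the assignment.

Let $\omega\A$ be the disjoint union of countably many copies of $\A$. We identify $\A$ with one of the copies. The following lemma is a version of Otto's description of the formulas invariant under disjoint copies \cite{O}.

\begin{lemma}\label{lem:local}
Up to equivalence, the $X$-formulas of $\LOC$ are the Boolean combinations of local formulas with scope $X$ and of sentences $\exists x\,\psi(x)$ with $\psi$ local. Moreover, $\LOC$ has CIP.
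\end{lemma}
\begin{proof}
In $\LOC$, the slots of $H$ are the finite subsets of its connected components. The quantification $\exists Z(\alpha\land\psi)$ is a block formula whose edges are $X$ and the set of variables of $\alpha$, with $\psi$ in the slot $X\cup Z$. So all the stated combinations belong to $\LOC$.

Every formula of $\LOC$ is \emph{invariant}: it has the same truth value in $\A$ and in $\omega\A$ under assignments into one copy. This follows by induction. An assignment satisfying a matrix in $\omega\A$ maps each component of $H$, and hence each slot, into a single copy, and so it can be projected to $\A$.

By Gaifman's theorem \cite{G}, any first-order formula $\chi$ with free variables in $X$ is equivalent to a Boolean combination of local formulas and of sentences asserting that $k$ elements, pairwise far apart, satisfy a local formula $\psi(x)$. Such a sentence holds in $\omega\A$ iff $\A\models\exists x\,\psi(x)$. Hence there is a combination $\chi^\circ$ of the stated kind, over the same vocabulary, such that $\A\models\chi^\circ[s]$ iff $\omega\A\models\chi[s]$. If $\chi$ is invariant, then it is equivalent to $\chi^\circ$. If $\chi$ is a first-order interpolant for two invariant formulas, then so is $\chi^\circ$. \qed
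\end{proof}

The fragment $\LOC$ cannot express $\forall x\forall y\,x=y$, which is not invariant. It is undecidable, since a first-order sentence $\varphi$ is satisfiable iff it is consistent that the successors of some element, under a fresh binary relation, form a model of $\varphi$.

\subsection{The classification}

The proof of the next lemma runs the argument of \cite{CC} for $\FO^2$ inside the classes of an equivalence relation.

\begin{lemma}\label{lem:jump}
Let $\Lg=\Lg(\K,\N)$ have CIP, and suppose that some $N\in\N$ has vertices $u,v$ which lie in no common edge. Then $\LOC\le\Lg$. If $N$ is disconnected, then $\FO\le\Lg$.
\end{lemma}
\begin{proof}
If $N$ is disconnected, choose $u$ and $v$ in different components. By (S1), every pair of vertices inside a slot is a slot. In particular, $\{u,v\}$ is a slot of $N$. So there is a sentence $\varepsilon$ of $\Lg$ which says that:
\begin{itemize}
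\item the binary relation $\sim$ is reflexive and symmetric;
\item if $x\sim y$, then $R_d$ contains all tuples with entries in $\{x,y\}$, for each non-trivial $d\in N$;
\item $\forall V(N)\,\big(\bigwedge_dR_d(\overline d)\to u\sim v\big)$, where $d$ ranges over the non-trivial edges.
\end{itemize}
If $x\sim w\sim y$, then mapping $u$ to $x$, $v$ to $y$ and the other vertices to $w$ shows that $x\sim y$. So $\sim$ is an equivalence relation. If $N$ is disconnected, then mapping the component of $u$ to $x$ and the rest to $y$ shows that $\sim$ is universal. In both cases $\varepsilon$ is true when $\sim$ and all the $R_d$ are universal.

Fix $\sigma$. Let $T_n$ be the conjunction of $\varepsilon$ with the statements that each tuple of a relation in $\sigma$ lies within one class, and that each of the unary relations $P_1,\dots,P_n$ has exactly one element in every class. It is a sentence of $\Lg$; for instance, uniqueness is expressed by $\forall xy\,(x\sim y\land P_i(x)\land P_i(y)\to x=y)$.

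For each first-order $\varphi(v_1,\dots,v_n)$ over $\sigma$ we find an $\{x\}$-formula $\varphi^\#$ of $\Lg$ over the vocabulary of $T_n$ with the following property. In a model of $T_n$, $\varphi^\#(a)$ holds iff the substructure on the class of $a$ satisfies $\varphi(p_1,\dots,p_n)$, where $p_i$ is the element of $P_i$ in that class. For an atom $R(v_{i_1},\dots,v_{i_k})$ take
\[\exists y_1\Big(x\sim y_1\land\exists y_2\dots y_k\big(R(\overline y)\land\textstyle\bigwedge_lP_{i_l}(y_l)\big)\Big).\]
For $v_i=v_j$ take $\exists y(x\sim y\land P_i(y)\land P_j(y))$. Boolean connectives are immediate. For $\exists v_{n+1}\varphi$, let a prime denote the renaming of $P_{n+1}$. Then
\[T_{n+1}\land P_{n+1}(x)\land\varphi^\#(x)\ \models\ \big(T'_{n+1}\land P'_{n+1}(x)\big)\to(\varphi^\#)'(x).\]
Let $\vartheta(x)$ be an interpolant. Any model of $T_n$ expands to a model of $T_{n+1}$ in which $P_{n+1}$ contains a prescribed element $a$. So in models of $T_n$, $\vartheta(a)$ says that the class of $a$ satisfies $\varphi(\overline p,a)$. We can therefore take $\exists y(x\sim y\land\vartheta(y))$.

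Now let $X=\{v_1,\dots,v_n\}$ with $n\ge1$. Let $\theta$ be a local formula with scope $X$ or, if $N$ is disconnected, any first-order formula with free variables in $X$. The $X$-formula
\[\gamma:=T_n\land\bigwedge_i\big(v_1\sim v_i\land P_i(v_i)\big)\]
entails $\theta\leftrightarrow\theta^\#(v_1)$. Every $\sigma$-structure with an assignment expands to a model of $\gamma$, by making $\sim$ universal. If primes now rename all symbols outside $\sigma$, then $\gamma\land\theta^\#(v_1)\models\gamma'\to(\theta^\#)'(v_1)$, and any interpolant is equivalent to $\theta$. Sentences are obtained by quantifying one variable, and Lemma~\ref{lem:local} finishes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:class}
The fragments $\FO$ and $\LOC$ and all closed fragments have CIP. Conversely, if a fragment $\Lg$ has CIP, then one of the following holds.
\begin{enumerate}
\item $\Lg\equiv\FO$.
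\item $\Lg\equiv\LOC$.
\item $\Lg$ is clique-guarded, and it distinguishes the same finite structures as the closed fragment $\Lg^*$. If $\Lg$ is reversible, then $\Lg\equiv\Lg^*$.
\end{enumerate}
In particular, up to equivalence, $\FO$ and $\LOC$ are the only undecidable fragments with CIP.
\end{theorem}
\begin{proof}
The first statement follows from Craig's theorem, Lemma~\ref{lem:local} and Theorem~\ref{thm:cip}. Let $\Lg$ have CIP. If a member of $\N$ is disconnected, then $\Lg\equiv\FO$ by Lemma~\ref{lem:jump}. Otherwise $\Lg\le\LOC$, and the same lemma gives $\Lg\equiv\LOC$ unless $\Lg$ is clique-guarded. In that case $\Lg$ is decidable, and Theorems~\ref{thm:fin} and~\ref{thm:least} apply with $\Lg'=\Lg$. \qed
\end{proof}

\section{The largest fragment of $\GF$ with CIP}\label{sec:largest}

We list hypergraphs by their non-trivial edges. Consider the triangle, the cone over it, and a pattern whose root contains a smaller edge:
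\begin{gather*}
\Delta_1=\{\{a,b\},\{b,c\},\{c,a\}\},\qquad\Delta_2=\{\{w,a,b\},\{w,b,c\},\{w,c,a\}\},\\
D=\big(\{\{a,b,c\},\{a,b\}\},\ \{a,b,c\}\big).
\end{gather*}

\begin{definition}
Let $\K_{\max}$ be the class of patterns $(H,X)$ such that $D$ is not a minor of $(H,X)$, and neither $(\Delta_1,\emptyset)$ nor $(\Delta_2,\emptyset)$ is a minor of $(H,\emptyset)$. Put $\GF_{\max}:=\Lg(\K_{\max},\emptyset)$.
\end{definition}

\begin{example}
The class $\K_{\max}$ contains all the patterns of the uniform guarded fragment. It also permits non-uniform sentences such as
\[\forall xy\,\big(R(x,y)\to\exists z\,(S(x,y,z)\land R(y,z))\big).\]
By Example~\ref{ex:pieces} and Proposition~\ref{prop:distinct}, Theorem~\ref{thm:largest} below shows that $\GF_{\max}$ is properly stronger than $\UGF_1$.
\end{example}

A \emph{$\beta$-cycle} consists of distinct vertices $x_1,\dots,x_k$, where $k\ge3$, and edges $e_1,\dots,e_k$ such that $e_i$ contains $x_i$ and $x_{i+1}$ (cyclically) and no other $x_j$. A finite hypergraph without $\beta$-cycles has a \emph{join tree}, that is, a tree on its edges in which the edges containing any given vertex form a connected set \cite{BFMY,F}. Call a pattern \emph{bad} if it has a $\beta$-cycle, or a non-trivial edge which is a proper subset of the root.

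\begin{lemma}\label{lem:bad}
A pattern belongs to $\K_{\max}$ iff no sequence of contractions, possibly empty, makes it bad.
\end{lemma}
\begin{proof}
Deletions can be postponed until after contractions. Since $(\Delta_1,\emptyset)$, $(\Delta_2,\emptyset)$ and $D$ are bad, a pattern outside $\K_{\max}$ contracts to a bad one.

Conversely, if a non-trivial edge $Y$ is properly contained in the root $X$, then contracting $X\setminus Y$ to one vertex and $Y$ to two vertices, and deleting the rest, gives $D$. Given a $\beta$-cycle, delete all other edges. While $k>3$, identify $x_k$ with $x_1$ and delete $e_k$. When $k=3$, identify each further vertex which lies in one or two of the edges with an $x_i$ which lies in those edges. Identify the vertices which lie in all three edges with each other, and delete isolated vertices. The result is $\Delta_1$ or $\Delta_2$. \qed
\end{proof}

\begin{lemma}\label{lem:max}
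The fragment $\GF_{\max}$ is closed and reversible, and each of its formulas is equivalent to a formula of $\GF$.
\end{lemma}
\begin{proof}
The class $\K_{\max}$ contains the basic patterns and is closed under minors. No root has a non-trivial proper subset as an edge, so $\cl H=H$ for all $H$, and (C3) is trivial. Reversibility will follow once (C2) is proved, because $D$ is not a minor of a pattern with a trivial root.

Let $(H,X),(H',e)\in\K_{\max}$ be glued along $e$. A contraction in $H\cup H'$ takes place in $H$, in $H'$ or in both, and the result is again a gluing of two members of $\K_{\max}$. By Lemma~\ref{lem:bad} it therefore suffices to show that $(H\cup H',X)$ is not bad. An edge of $H'$ contained in $X$ is a subset of $e$, so it is trivial or equal to $e$, and hence an edge of $H$. It remains to exclude $\beta$-cycles.

We claim that every path in $H'$ between distinct vertices of $e$ uses an edge which contains $e$. Otherwise take a shortest counterexample. If it consists of one edge $d$, then identifying the vertices of $d\setminus e$ with a vertex of $d\cap e$ makes $(H',e)$ bad. If it is longer, then by minimality it forms a $\beta$-cycle together with $e$. Both are impossible.

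Suppose that $H\cup H'$ has a $\beta$-cycle. It lies neither in $H$ nor in $H'$. Consider a maximal run of consecutive edges of the cycle which are not in $H$. The run is a path in $H'$ between distinct cycle vertices $x,y\in e$, so one of its edges $d$ contains $e$. Since $d$ contains just two cycle vertices, $x$ and $y$ are the only cycle vertices in $e$, and the run consists of $d$ alone. Any other run would be a second edge of the cycle containing $x$ and $y$, so there is none. Replacing $d$ by $e$ gives a $\beta$-cycle in $H$, a contradiction.

Finally, we translate into $\GF$ by induction. Given a block formula, root a join tree of its hypergraph at $X$. For an edge $e$ with parent $e'$, put
\[\psi_e:=\exists(e\setminus e')\Big(\varphi_e\land\bigwedge_{d\text{ a child of }e}\psi_d\Big).\]
This quantification is guarded by $\alpha_e$, or by $x=x$ if $e=\{x\}$. The block formula is equivalent to the conjunction of $\varphi_X$ with the formulas $\psi_d$ for the children $d$ of $X$. \qed
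\end{proof}

\begin{theorem}\label{thm:largest}
The fragment $\GF_{\max}$ is contained in $\GF$ and has CIP. If every entailment between sentences of a fragment $\Lg(\K,\N)$ has an interpolant in $\GF$, then $\N=\emptyset$ and $\K\subseteq\K_{\max}$. In particular, $\GF_{\max}$ contains every fragment with CIP whose sentences are expressible in $\GF$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:max} and Theorem~\ref{thm:cip}. Suppose that $\N\ne\emptyset$ or $\K\not\subseteq\K_{\max}$. If $\N\ne\emptyset$ or $D\in\K^*$, then all three pairs are edges of $\cl^*[\{a,b,c\}]$, and so $(\Delta_1,\emptyset)\in\K^*$. Hence in every case $(\Delta,\emptyset)\in\K^*$ for some $\Delta\in\{\Delta_1,\Delta_2\}$. By Lemma~\ref{lem:force} there is a sentence $\Phi$ of the fragment which entails $\exists V(\Delta)\,\delta_\Delta$ and holds in an expansion of the canonical structure $\A$ of $\Delta$.

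We finish with the familiar odd cycle argument (cf.~\cite{J}). Write $R_{ab},R_{bc},R_{ca}$ for the symbols of the three non-trivial edges. Let $\nu$ say that a fresh unary relation $P$ takes equal values on the $a$- and $b$-entries of each tuple in $R_{ab}$, equal values on the $b$- and $c$-entries of each tuple in $R_{bc}$, and different values on the $c$- and $a$-entries of each tuple in $R_{ca}$. This sentence belongs to every fragment, and $\Phi\models\neg\nu$.

Let $\B$ arise from $\A$ by replacing the triangle with the hexagon $a_0b_0c_0a_1b_1c_1$. If $\Delta=\Delta_2$, keep the single vertex $w$ in all six tuples. Unary relations are inherited from $\A$. With $P=\{a_0,b_0,c_0\}$, the structure $\B$ satisfies $\nu$. So any interpolant is true in $\A$ and false in $\B$.

However, the projection $\B\to\A$ is a partial isomorphism on each guarded set. Two of the three edges of $\Delta$ overlap in one vertex of the triangle, and possibly in $w$, and each copy of that vertex lies on a lift of both edges. The restrictions of the projection to guarded sets thus form a guarded bisimulation. Sentences of $\GF$ are invariant under guarded bisimulations \cite{ABN}, so there is no interpolant in $\GF$. \qed
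\end{proof}

\section{Conclusions}

For fragments given by quantifier patterns and negation guards, interpolation leaves only two possibilities outside clique-guarded negation, and inside it interpolation amounts to closure under three operations on hypergraphs. The guarded fragment lies between a largest fragment with interpolation, $\GF_{\max}$, and a least extension with interpolation, $\GN$. We mention two questions that remain.

The first is whether reversibility can be dropped from Theorem~\ref{thm:least}. We used it to interpolate at each bound variable of a block in turn. Without it we have only shown that a fragment with CIP and its closure distinguish the same finite structures. Theorems~\ref{thm:cip} and~\ref{thm:largest}, and the determination of the undecidable fragments with CIP, do not depend on this question.

The second is how the classification changes when blocks may contain unguarded inequalities, as they do in logics with counting. Our unravellings duplicate witnesses freely, so the construction of Section~\ref{sec:cip} does not apply to such logics as it stands.

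\end{document}
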